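\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\HH}{\mathbf H}
\newcommand{\G}{\mathbf G}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sym}{\mathfrak S_3}
\newcommand{\val}{\operatorname{val}}

\title{The limits of equations for products of recognisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding a layer of quantifiers to a class of languages amounts to taking a product of recognisers, and one would like to compute equations for the product from equations for its factors. For regular languages the model for such a computation is the \emph{basis theorem} of Almeida and Weil. Its proof has a gap, and its validity has remained open. We show that it is false, and that no effective statement can replace it.

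We construct a finite semigroup $U$ such that membership in the semidirect product $\langle U\rangle*\Ab$ is undecidable. We also construct a locally finite pseudovariety $\V$, with computable free objects, such that $\V*\HH$ is undecidable for every pseudovariety of groups $\HH$ of unbounded exponent. Hence a product of two tame pseudovarieties need not be decidable. It is also undecidable which regular languages $\V$ defines with arbitrary unary numerical predicates.

Finally, we refute the completeness conjecture of Almeida and Kl\'ima for semigroups: three $\omega$-identities have a consequence which cannot be derived from them, even by transfinitely many passages to the limit.
\end{abstract}

\section{Introduction}

A class of languages given by a logic can be described in two ways. One may build its recognisers by a product construction, applied once for each layer of quantifiers. Or one may list the equations it satisfies, which is what is needed to prove that a language lies outside it. Gehrke, Petri\c san and Reggio~\cite{GPR} extended the Sch\"utzenberger product to Boolean spaces with internal monoids, and asked how to obtain simple equations for a product from the equations of its inputs. They pointed to Tilson's derived categories~\cite{Til} as the model to follow. One purpose of such equations is to decide which regular languages belong to a fragment of logic, as was done in~\cite{GKP} for a fragment with arbitrary unary numerical predicates. This paper is about how far that programme can go.

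In the regular setting, derived categories were turned into equations by Almeida and Weil~\cite{AW}. Their basis theorem describes a semidirect product $\V*\W$ by equations indexed by finite graphs. Relying on it, Almeida and Steinberg~\cite{AS} stated that iterated semidirect products of \emph{tame} pseudovarieties are decidable, with the Krohn--Rhodes complexity problem as the intended application. Rhodes and Steinberg then found a gap in the proof of the basis theorem. The argument is valid when $\W$ is locally finite, or when graphs with boundedly many vertices suffice for $\V$, and there is a correct version which uses infinite profinite graphs~\cite[Section~3.7]{RS}. To our knowledge, both the original statement and the decidability statement have been open since.

Decidable pseudovarieties with an undecidable product are known~\cite{Rho,AuS}; see also~\cite{ABR,Aui}. Tameness is a much stronger hypothesis than decidability, and was designed to exclude such examples. On the positive side, decidability results for products~\cite{Alm99} and for the addition of modular predicates~\cite{DP} are available when the number of vertices is bounded.

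Once equations have been found, one has to reason with them. Almeida and Kl\'ima~\cite{AK1} proposed a proof system for profinite equations and conjectured that it is complete. They later refuted the conjecture for unary algebras, and showed that closed congruences on relatively free profinite semigroups need not be profinite~\cite{AK2}. The conjecture for semigroups concerns \emph{fully invariant} closed congruences, and was left open.

\medskip
\noindent\textbf{Contributions and Structure.}
We answer these questions in the negative, by means of one construction. Section~\ref{s:prelim} recalls products and their equations. In Section~\ref{s:graphs} we attach a semigroup to one graph and an identity to another, so that the identity can fail only if there is a homomorphism between the graphs. Encodings of graph colouring in semigroups go back at least to Jackson and McKenzie~\cite{JM}, and we use commutators as conjunctions in the manner of~\cite{MR,Bar}. The point of our encoding is that it survives a product with an arbitrary finite group.

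Section~\ref{s:products} contains the main results. Theorem~\ref{t:finite} gives a finite semigroup whose pseudovariety has an undecidable product with the abelian groups. Theorem~\ref{t:groups} treats all pseudovarieties of groups of unbounded exponent at once, and Theorem~\ref{t:unary} treats arbitrary unary predicates. In Section~\ref{s:basis} we determine exactly for which pseudovarieties of groups the basis theorem holds. Section~\ref{s:deduction} refutes the completeness conjecture. Proofs which are only outlined in the text are given in full in the appendices.

\section{Preliminaries}\label{s:prelim}

We work with semigroups and languages of non-empty words. We refer to~\cite{Alm94,RS} for background.

\subsection{Pseudovarieties and pseudowords}

A \emph{pseudovariety} is a class of finite semigroups closed under finite products, subsemigroups and quotients. We write $\langle U\rangle$ for the pseudovariety generated by $U$, and $\G$ and $\Ab$ for those of all finite groups and all finite abelian groups. A regular language \emph{belongs to} $\V$ if its syntactic semigroup does.

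The free profinite semigroup $\widehat{A^+}$ is the Stone dual of the Boolean algebra of regular languages in $A^+$. Its elements are \emph{pseudowords}, and $\widehat{A^*}$ is obtained by adding the empty word. A \emph{pseudoidentity} is a pair of pseudowords. It is an \emph{$\omega$-identity} if both are built from letters by products and the idempotent power $s\mapsto s^\omega$.

A pseudovariety is \emph{order-computable} if its free object on $r$ generators is finite and computable from $r$. This holds for every $\langle U\rangle$. Order-computable pseudovarieties are decidable, and they are tame in the sense of~\cite{AS}: any pseudoword can be replaced by a word with the same image in the free object and in a given finite semigroup. The pseudovarieties $\G$ and $\Ab$ are also tame~\cite{Ash,AS,AD}. Nothing else about tameness will be needed.

\subsection{Semidirect products with groups}

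For a semigroup $U$ and a group $T$, the wreath product $U\circ T$ is the set $U^T\times T$ with the multiplication
\[
(f,t)(f',t')=(x\mapsto f(x)f'(xt),\ tt').
\]
A morphism $h\colon A^+\to U\circ T$ has the form $h(u)=(u^h,\psi(u))$, where $\psi$ is a morphism to $T$ and
\begin{equation}\label{e:wreath}
(uv)^h(t)=u^h(t)\,v^h(t\psi(u)).
\end{equation}
If $\HH$ is a pseudovariety of groups, a language belongs to $\V*\HH$ if, and only if, it is recognised by some $U\circ T$ with $U\in\V$ and $T\in\HH$. In logical terms, a quantifier from $\V$ is applied to formulas which test the current letter and the value in $T$ of the preceding prefix. For $\HH=\Ab$ these formulas count letters modulo constants.

\subsection{Graph equations}

Let $X$ be a finite graph, and let $u,v$ be profinite paths in $X$ from a vertex $q_0$ to a common end. Suppose that $\V$ satisfies $u=v$, viewed as a pseudoidentity whose variables are the edges. Label each edge $f$ by $\varepsilon(f)\in\widehat{Y^+}$ and each vertex $q$ by $\pi(q)\in\widehat{Y^*}$, in such a way that $\W$ satisfies $\pi(q)\varepsilon(f)=\pi(q')$ for every edge $f\colon q\to q'$. We call
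\[
\pi(q_0)\,\varepsilon(u)=\pi(q_0)\,\varepsilon(v)
\]
a \emph{graph equation} for $(\V,\W)$. Graph equations hold in $\V*\W$. The basis theorem~\cite{AW} asserts that they define it, even if $u=v$ ranges only over a basis for the semigroupoids dividing members of $\V$. We allow all of them, which makes the refutation stronger.

\section{Graph homomorphisms and identities}\label{s:graphs}

\subsection{The semigroup of a typed graph}

Let $\Theta$ be a non-empty finite set of integers $k\ge8$, called \emph{types}. The alphabet $\Sigma_\Theta$ consists of
\begin{itemize}
\item an \emph{edge letter} $a_k$ for each $k\in\Theta$;
\item the \emph{test letters} $o$, $c$ and $(k,i)$, for $k\in\Theta$ and $i\in\Z/k$.
\end{itemize}
Write $P$ for the set of test letters. Fix a transposition $\tau$ and a $3$-cycle $\rho$ in the symmetric group $\Sym$. Define $\lambda\colon\Sigma_\Theta^3\to\Sym$ by
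\[
\lambda\big((k,i)\,a_k\,(k,j)\big)=\tau\ \text{ if } j\in\{i,i+1\},\qquad \lambda(c\,a_k\,c)=\rho,
\]
and $\lambda=1$ in all other cases. For a word $u$, let $g(u)$ be the product, from left to right, of the values of $\lambda$ on the factors of $u$ of length three.

Identify two words of length at least two if they have the same prefix of length two, the same suffix of length two, and the same value of $g$. This is a congruence. We denote the quotient by
\[
\varphi\colon\Sigma_\Theta^+\to S_\Theta=\Sigma_\Theta\cup J,\qquad J=\Sigma_\Theta^2\times\Sym\times\Sigma_\Theta^2 .
\]
Every triple in $J$ occurs, as one sees by separating blocks $(k,0)a_k(k,0)$ and $ca_kc$ by $oo$. The product in $J$ is
\[
(p,x,q)(p',x',q')=(p,\ x\,g(qp')\,x',\ q').
\]
The following facts are immediate.
\begin{enumerate}
\item[(S1)] No letter is a product in $S_\Theta$, and $s^{12}$ is an idempotent of $J$ for every $s$.
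\item[(S2)] If $e=(p,x,q)$ is idempotent, then $eS_\Theta e=\{p\}\times\Sym\times\{q\}$ is a group, and $s\mapsto g(s)g(qp)$ is an isomorphism from it onto $\Sym$.
\item[(S3)] If $s\neq s'$ lie in such a group, then $g(usv)\neq g(us'v)$ for all $u,v\in S_\Theta^1$.
\end{enumerate}

A \emph{typed graph} is a finite directed graph, possibly with loops and parallel edges, in which every edge has a type in $\Theta$. The set $\Theta$ is part of the data. A \emph{homomorphism} is a map on vertices which takes every edge to an edge of the same type.

\begin{definition}
For a typed graph $\Gamma$, the semigroup $S(\Gamma)$ consists of a zero and of the triples $(i,s,j)$, with $i,j$ vertices and $s\in S_\Theta$, subject to one condition: if $s=a_k$, then $\Gamma$ has an edge of type $k$ from $i$ to $j$. The product of $(i,s,j)$ and $(i',s',j')$ is $(i,ss',j')$ if $j=i'$, and zero otherwise.
\end{definition}

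By (S1) the product is well defined. Only the edge letters are constrained by $\Gamma$. In order to see $\Gamma$, an identity must therefore force some of its variables to be single letters.

\subsection{The identity of a typed graph}

Let $\Xi$ be a typed graph with at least one edge. We obtain the graph $\Xi^+$ by adding a vertex $*$, a loop $e_0$ at $*$, and edges
\[
y_v^p\colon *\to v,\qquad z_v^p\colon v\to *\qquad (v\text{ a vertex of }\Xi,\ p\in P).
\]
We use the edges of $\Xi^+$ as variables. Put $e=e_0^{12}$. For closed paths $\ell,\ell'$ at $*$, write $\langle\ell\rangle=e\ell e$, $\ell^{-1}=\ell^5$ and $[\ell,\ell']=\ell^{-1}\ell'^{-1}\ell\ell'$. For an edge $x\colon v\to v'$ of $\Xi$ and $p,q\in P$, put $\langle p,x,q\rangle=\langle y_v^p\,x\,z_{v'}^q\rangle$ and form the \emph{cross-ratio}
\[
C_x(p,q)=\langle o,x,o\rangle\,\langle p,x,o\rangle^{-1}\,\langle p,x,q\rangle\,\langle o,x,q\rangle^{-1}.
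\]
If $x$ has type $k$, we abbreviate $C_x((k,i),(k,j))$ to $C_x(i,j)$. The \emph{tests} of $x$ are the following words, for $i,j\in\Z/k$:
\[
C_x(i,j)\ \text{ if } j\in\{i,i+1\},\qquad C_x(i,j)\,C_x(0,0)\ \text{ otherwise}.
\]

\begin{definition}
Let $T_1,\dots,T_n$ list the tests of all edges of $\Xi$, and fix an edge $x$. Put
\[
w_0=C_x(c,c)^2,\qquad w_m=[w_{m-1},T_m],\qquad w_\Xi=w_n\prod_v\langle y_v^oz_v^o\rangle^6 .
\]
Thus $w_\Xi$ is a closed path at $*$. The \emph{identity of $\Xi$} is $w_\Xi^2=w_\Xi$.
\end{definition}

A substitution into $S_\Theta$ is \emph{standard} if it sends every edge of $\Xi$ of type $k$ to $a_k$, every $y_v^p$ to an element ending with $p$, and every $z_v^p$ to an element beginning with $p$.

\begin{proposition}\label{p:identity}
Let $\Xi$ be a typed graph with at least one edge.
\begin{enumerate}
\item Every standard substitution sends $w_\Xi$ to an element of order three of one of the groups in \textup{(S2)}.
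\item Let $\Gamma$ be a typed graph, with any set of types. Suppose that the identity of $\Xi$ fails in $S(\Gamma)$ under a substitution $\sigma$. Then there is a homomorphism $\eta\colon\Xi\to\Gamma$ such that $\sigma(x)=(\eta(v),a_k,\eta(v'))$ for each edge $x\colon v\to v'$ of type $k$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof idea]
A word of length at least two hides its left context from its right context, so all its cross-ratios are trivial. The cross-ratios of $a_k$ display the incidence matrix of a cycle of length $2k$, from which $k$ can be recovered. The nested commutator is non-trivial only if every test is an odd permutation. See Appendix~\ref{a:graphs}.
\end{proof}

\section{Undecidable products}\label{s:products}

\subsection{Patterns and their languages}

A \emph{pattern} consists of a non-empty finite set $B$ of \emph{moves}, a finite abelian group $Z$, and maps $\delta\colon B\to Z$ and $\kappa\colon Z\times B\to\Theta$. Let $A=B\cup P$, and extend $\delta$ to a morphism $A^*\to Z$ which sends the test letters to $0$.

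For $u\in A^+$ and $z\in Z$, let $u^{[z]}\in\Sigma_\Theta^+$ be the word obtained as follows. Test letters are kept. A move $b$ preceded by the prefix $u'$ is replaced by $a_k$, where $k=\kappa(z+\delta(u'),b)$. The \emph{language of the pattern} is
\[
L=\{u\in A^+\mid g(u^{[0]})=1\}.
\]
It is regular, and its syntactic semigroup can be computed from the pattern.

A morphism $\psi$ from $A^*$ onto a finite group $T$ is \emph{adapted} if $\delta=\delta'\circ\psi$ for some morphism $\delta'\colon T\to Z$. In that case, let $\Xi_\psi$ be the typed Cayley graph with vertex set $T$ and with an edge $t\to t\psi(b)$ of type $\kappa(\delta'(t),b)$ for each $t\in T$ and $b\in B$.

\begin{proposition}\label{p:pattern}
Let $\V$ be generated by the semigroups $S(\Gamma)$, for $\Gamma$ in a class $\mathcal C$ of typed graphs. Let $\HH$ be a pseudovariety of groups containing $Z$. Then $L$ belongs to $\V*\HH$ if, and only if, there are an adapted $\psi$ onto a group of $\HH$ and a homomorphism from $\Xi_\psi$ to some $\Gamma\in\mathcal C$. Here the types of the pattern are assumed to be types of $\Gamma$ whenever such a homomorphism exists.
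\end{proposition}

The assumption on types is evident in both applications below.

\begin{proof}
Suppose that $\eta\colon\Xi_\psi\to\Gamma$ is a homomorphism. For a letter $a\in A$, set
\[
a^h(t)=\big(\eta(t),\ a^{[\delta'(t)]},\ \eta(t\psi(a))\big)\in S(\Gamma).
\]
This defines $h\colon A^+\to S(\Gamma)\circ T$. By~\eqref{e:wreath}, the middle component of $u^h(1)$ is $\varphi(u^{[0]})$. Hence $h$ recognises $L$.

Conversely, let $h\colon A^+\to U\circ T_0$ recognise $L$, with $U\in\V$ and $T_0\in\HH$. Pairing the second component of $h$ with $\delta$ gives an adapted morphism $\psi$ onto a subgroup $T$ of $T_0\times Z$. Write $w=w_{\Xi_\psi}$, and regard the vertex $*$ as lying over $1\in T$.

We choose a word $\varepsilon(f)\in A^+$ for each edge $f\colon t\to t'$ of $\Xi_\psi^+$, so that $t\,\psi(\varepsilon(f))=t'$. For an edge of $\Xi_\psi$ we take its move. For $y_t^p$ we take a word ending with $p$, for $z_t^p$ a word beginning with $p$, and for $e_0$ a power of $o$. Such words exist because $\psi$ is onto a group.

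The substitution $f\mapsto\varphi(\varepsilon(f)^{[\delta'(t)]})$, where $t$ is the source of $f$, is standard. It sends $w$ to $s=\varphi(\varepsilon(w)^{[0]})$. By Proposition~\ref{p:identity}(1), $s$ and $s^2$ are distinct elements of one group.

Choose a word $u$ such that $\varepsilon(w)u\in L$. This is possible because we can append blocks $(k,0)\,b\,(k,0)$ and $c\,b\,c$, separated by $oo$, where $k$ is the type that $b$ has at that place. By (S3), $\varepsilon(w)^2u\notin L$. Thus $h(\varepsilon(w))\neq h(\varepsilon(w)^2)$.

The second components of these two elements are trivial, so their first components differ at some $t_0\in T_0$. Send each edge $f$ with source $t=(t_1,z)$ to $\varepsilon(f)^h(t_0t_1)\in U$. By~\eqref{e:wreath}, this substitution violates $w^2=w$. The identity therefore fails in $\V$, and so in some $S(\Gamma)$ with $\Gamma\in\mathcal C$. Proposition~\ref{p:identity}(2) gives the homomorphism.
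\end{proof}

\subsection{A finitely generated left factor}

Let $\Gamma_0$ be the graph whose vertices are the pairs of bits $(u,s)$, with six types of edges, identified with $8,\dots,13$. There is an edge from $(u,s)$ to $(u',s')$ of each type whose condition holds:
\[
\begin{array}{llll}
\textsf{keep}: & u'=u, & \textsf{free}: & \text{always},\\
\textsf{skip}: & s'=s, & \textsf{end}: & s=1\text{ and }s'=0,\\
\textsf{pos}: & s'=s\vee u,\qquad & \textsf{neg}: & s'=s\vee\neg u.
\end{array}
\]

\begin{theorem}\label{t:finite}
For the finite semigroup $U=S(\Gamma_0)$, membership in $\langle U\rangle*\Ab$ is undecidable. In particular, the semidirect product of two tame pseudovarieties need not be decidable.
\end{theorem}

It is undecidable whether a finite set of Wang tiles admits a doubly periodic tiling of the plane~\cite{GK}. The proof reduces this problem to membership by the next lemma, which is proved in Appendix~\ref{a:products}. The \emph{grid} is the graph on $\Z^2$ with edges from each point to its right and upper neighbours.

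\begin{lemma}\label{l:tiles}
From a finite set of Wang tiles one can compute an integer $N$ and a typing of the grid, of period $N$ in both directions, with the following property. The typed grid has a doubly periodic homomorphism to $\Gamma_0$ if, and only if, the tiles admit a doubly periodic tiling.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
The typing in the lemma is a pattern with $Z=(\Z/N)^2$ and two moves $b_1,b_2$, which $\delta$ sends to the unit vectors. Let $L$ be its language.

If $\psi$ is adapted and onto an abelian group, then $(x,y)\mapsto\psi(b_1)^x\psi(b_2)^y$ is a doubly periodic homomorphism from the typed grid to $\Xi_\psi$. So a homomorphism $\Xi_\psi\to\Gamma_0$ yields a doubly periodic one on the grid.

Conversely, a doubly periodic homomorphism from the grid has a period $M$, in both directions, which is a multiple of $N$. It factors through $\Xi_\psi$, where $\psi\colon A^*\to(\Z/M)^2$ counts the two moves.

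By Proposition~\ref{p:pattern}, $L$ belongs to $\langle U\rangle*\Ab$ exactly when the tiles admit a doubly periodic tiling.
\end{proof}

\subsection{Groups of unbounded exponent}

Fix an effective enumeration $M_8,M_9,\dots$ of the Turing machines, run on the empty input. Let $P_{k,n}$ and $C_{k,n}$ be the directed path and the directed cycle on $n$ vertices, with set of types $\{k\}$.

\begin{definition}
The pseudovariety $\V_0$ is generated by the semigroups
\begin{itemize}
\item $S(P_{k,n})$, for all $k\ge8$ and $n\geq1$;
\item $S(C_{k,n})$, for all $n\ge k\ge8$ such that $M_k$ halts within $n$ steps.
\end{itemize}
\end{definition}

Let $L_k$ be the language of the pattern with $\Theta=\{k\}$, trivial $Z$, and a single move, which we identify with $a_k$. Thus $L_k=\{u\in\Sigma_{\{k\}}^+\mid g(u)=1\}$.

\begin{theorem}\label{t:groups}
The pseudovariety $\V_0$ is order-computable. For every pseudovariety of groups $\HH$ of unbounded exponent, $L_k$ belongs to $\V_0*\HH$ if, and only if, $M_k$ halts. In particular, $\V_0*\HH$ is undecidable.
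\end{theorem}

This covers all groups, the solvable, nilpotent and abelian groups, and the $p$-groups.

\begin{proof}
For every $\psi$, the graph $\Xi_\psi$ is a disjoint union of directed cycles of type $k$. It has no homomorphism to a path, nor to a graph of another type. By Proposition~\ref{p:pattern}, if $L_k$ belongs to $\V_0*\HH$, then some $S(C_{k,n})$ is a generator, and so $M_k$ halts.

If $M_k$ halts, choose $n\ge k$ exceeding its running time and such that $\Z/n\in\HH$. For the morphism $\psi$ giving the length modulo $n$, we have $\Xi_\psi=C_{k,n}$. Hence $L_k$ belongs to $\V_0*\HH$.

For order-computability we claim that an identity in $r$ variables holds in $\V_0$ as soon as it holds in the following generators:
\begin{itemize}
\item the $S(P_{k,2r})$ with $k\le8r$;
\item those $S(C_{k,n})$ which are generators and have $n\le2r$.
\end{itemize}
This list is finite and computable from $r$, so the claim suffices.

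Consider $r$ elements of a generator other than the listed cycles. They mention at most $2r$ vertices, which span a disjoint union of paths. These vertices can be renamed injectively into a path on $2r$ vertices, preserving edges.

The middle components mention at most $4r$ of the letters $(k,i)$. If $k>8r$, the indices of these letters form a union of arcs in $\Z/k$. Place the arcs in $\Z/8r$ with a gap after each one, and rename $a_k$ to $a_{8r}$. This preserves $\lambda$ on the letters mentioned, and their products involve no other letters.

Thus the subsemigroup generated by the $r$ elements embeds in one of the listed $S(P_{k',2r})$.
\end{proof}

\subsection{Arbitrary unary predicates}

We now replace the groups by the syntactic space $(\beta\N,\N)$ of all properties of length. For a finite set $C$, a colouring $\chi\colon\N\to C$ and a word $u\in A^+$, let $u\otimes\chi\in(A\times C)^+$ be the word $u$ with its $i$th position coloured by $\chi(i)$. The class $\V[\mathcal N_1]$ consists of the languages
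\[
\{u\mid u\otimes\chi\in K\},
\]
where $\chi$ is arbitrary and $K$ belongs to $\V$. When $\V$ is the pseudovariety of semilattices, this is essentially the fragment studied in~\cite{GKP}.

\begin{theorem}\label{t:unary}
The language $L_k$ lies in $\V_0[\mathcal N_1]$ if, and only if, $M_k$ halts. Hence it is undecidable whether a regular language lies in $\V_0[\mathcal N_1]$.
\end{theorem}

\begin{proof}[Proof idea]
For a regular language, the colouring can be taken ultimately periodic; compare~\cite{FP}. Theorem~\ref{t:groups} then applies with $\HH=\Ab$. See Appendix~\ref{a:products}.
\end{proof}

\section{The failure of the basis theorem}\label{s:basis}

The theorems above rule out effective equational descriptions of any format, whether by pseudowords or by ultrafilters. Call a family of conditions on regular languages \emph{effective} if it is recursively enumerable, and one can decide whether a given language satisfies a given condition.

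\begin{corollary}
None of the classes of regular languages in Theorems~\ref{t:finite}, \ref{t:groups} and~\ref{t:unary} is defined by an effective family of conditions.
\end{corollary}

\begin{proof}
Otherwise non-membership would be recursively enumerable. The same would then hold for the non-existence of a periodic tiling, or for non-halting. Each of these is the complement of an undecidable recursively enumerable problem.
\end{proof}

Graph equations also fail when effectiveness is disregarded.

\begin{theorem}\label{t:basis}
Let $\HH$ be a pseudovariety of groups. The graph equations for $(\V,\HH)$ define $\V*\HH$ for every $\V$ if, and only if, $\HH$ is locally finite.

More precisely, if $\HH$ is not locally finite and $M_k$ does not halt, then $S_{\{k\}}$ satisfies all graph equations for $(\V_0,\HH)$ but does not belong to $\V_0*\HH$.
\end{theorem}

\begin{proof}
The locally finite case is known~\cite[Section~3.7]{RS}. Otherwise $\HH$ has unbounded exponent, by the solution of the restricted Burnside problem~\cite{Zel}. The semigroup $S=S_{\{k\}}$ recognises $L_k$, so it is not in $\V_0*\HH$ by Theorem~\ref{t:groups}.

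Let $Z_\HH$ be the inverse limit of the groups $\Z/n$ lying in $\HH$. Its element $1$ has infinite order. Length extends to a continuous morphism $|\cdot|\colon\widehat{Y^*}\to Z_\HH$.

Consider a graph equation, with data $X,u,v,\pi,\varepsilon$, and a continuous morphism $\sigma\colon\widehat{Y^+}\to S$. For every edge $f\colon q\to q'$ we have $|\pi(q)|+|\varepsilon(f)|=|\pi(q')|$. If $\sigma\varepsilon(f)=a_k$, then $\varepsilon(f)$ is a single letter by (S1), and so $|\pi(q')|=|\pi(q)|+1$.

The finitely many values $|\pi(q)|$, joined by the edges $z\to z+1$, form a disjoint union of paths. Let $\iota$ embed this graph in some $P_{k,n}$. Then
\[
f\longmapsto\big(\iota|\pi(q)|,\ \sigma\varepsilon(f),\ \iota|\pi(q')|\big)
\]
is a substitution into $S(P_{k,n})\in\V_0$. It sends every path $\ell$ to a non-zero element with middle component $\sigma\varepsilon(\ell)$. By continuity the same holds for profinite paths. Since $\V_0$ satisfies $u=v$, we obtain $\sigma\varepsilon(u)=\sigma\varepsilon(v)$.
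\end{proof}

Every finite quotient of $Z_\HH$ is a cycle, whereas every finite subset of it is acyclic. Graph equations see only the finite subsets.

\section{Deduction from equations is incomplete}\label{s:deduction}

Let $E$ be a set of pseudoidentities. In the system of~\cite{AK1}, one starts from the substitution instances of $E$ in arbitrary contexts. One then closes under symmetry, transitivity and limits, transfinitely often. The \emph{derivable} pseudoidentities over an alphabet $X$ form the least closed fully invariant congruence on $\widehat{X^+}$ containing the instances of $E$.

The conjecture states that every pseudoidentity true in all finite models of $E$ is derivable. Equivalently, the quotient of $\widehat{X^+}$ by a closed fully invariant congruence is always profinite.

Let $\Xi$ have one vertex and two loops $x_0,x_1$ of type $8$, and put $w=w_\Xi$. Let $t,r,s,s'$ be new variables. For a pseudoword $p$, define
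\[
\tilde p=(x_0x_1\,p\,x_0x_1)^\omega,\qquad F(p)=(x_0x_1)^\omega\;t\;\tilde p\,w\;t\;\tilde p\,w^2\;t .
\]
Let $E$ consist of the three $\omega$-identities
\begin{align}
F(rs^\omega s'x_i)&=F(rs^\omega s')\qquad(i=0,1),\label{e:tail}\\
F(rx_0x_1^\omega)&=F(rx_1x_0^\omega).\label{e:carry}
\end{align}

\begin{theorem}\label{t:deduction}
The $\omega$-identity $F(rx_0^\omega)=F(rx_1^\omega)$ holds in every finite semigroup satisfying $E$, but is not derivable from $E$. Hence some closed fully invariant congruence on a finitely generated free profinite semigroup is not profinite.
\end{theorem}

\begin{proof}[Proof idea]
Read $x_0,x_1$ as binary digits. Identity~\eqref{e:carry} says that $0.0111\ldots=0.1000\ldots$, so $F$ induces a continuous map on the unit interval. In a finite semigroup this map is constant.

Derivations are also sound for compact models which are not profinite, and there the interval need not collapse. The difficulty is that~\eqref{e:carry} is false for real numbers when longer words are substituted for the digits. Proposition~\ref{p:identity} neutralises exactly those substitutions. See Appendix~\ref{a:deduction}.
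\end{proof}

\section{Conclusion}

There is no general procedure which turns equations for two classes of recognisers into effective equations for their product. The obstruction already appears for one finite semigroup and the abelian groups. It also appears for the regular languages of a fragment with unary numerical predicates. Thus a theory of derived categories for syntactic spaces, as envisaged in~\cite{GPR}, must either use equations on infinite graphs or restrict the quantifiers to which it applies.

Our results do not separate circuit classes, and they do not concern the Sch\"utzenberger product itself. They leave room for basis theorems about particular quantifiers. All our statements are for semigroups, and we have not treated pseudovarieties of monoids. We also leave open whether the left factor can be taken aperiodic, and whether $\langle U\rangle*\G$ is decidable for every finite $U$.

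\appendix

\section{Addenda to Section~\ref{s:graphs}}\label{a:graphs}

Put $\lambda_s(p,q)=\lambda(psq)$ if $s$ is a letter, and $\lambda_s(p,q)=1$ if $s\in J$. Let $u,v\in J$, let $p$ be the last letter of $u$, and let $q$ be the first letter of $v$. Then
\begin{equation}\label{e:split}
g(usv)=
\begin{cases}
g(us)\,\lambda_s(p,q)\,g(sv)&\text{if $s$ is a letter},\\
g(us)\,g(s)^{-1}\,g(sv)&\text{if }s\in J.
\end{cases}
\end{equation}
For fixed $s$, in both cases, $g(usv)$ is a function of $u$, times $\lambda_s(p,q)$, times a function of $v$.

Let $N_k(p,q)\in\Z/2$ be the parity of $\lambda(pa_kq)$. The matrix $N_k$ has at most two ones in each row and in each column. These ones are the edges of a bipartite cycle of length $2k$.

\begin{lemma}\label{l:matrix}
Let $k,j\ge8$ and $I=\{o\}\cup\{(k,i)\mid i\in\Z/k\}$. Suppose that $\alpha$ and $\beta$ map $I$ to the letters of an alphabet with type $j$, and that there are constants $\mu_p,\nu_q\in\Z/2$ with
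\[
N_k(p,q)+N_j(\alpha p,\beta q)=\mu_p+\nu_q\qquad(p,q\in I).
\]
Then $j=k$.
\end{lemma}

\begin{proof}
Two different columns of $N_k$ on $I\times I$ are neither equal nor complementary, so $\beta$ is injective. Likewise $\alpha$ is injective. The left-hand side therefore has at most four ones in each row and in each column.

Suppose that the matrix $(\mu_p+\nu_q)$ is non-zero. If $\mu$ is constant, the matrix has a column consisting of ones. Otherwise it has two complementary rows. As $|I|\ge9$, some row or column has at least five ones, a contradiction.

Thus $N_k(p,q)=N_j(\alpha p,\beta q)$ on $I\times I$. A cycle of length $2k$ is then a subgraph of a cycle of length $2j$, whence $j=k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:identity}]
We first note how the commutators behave. Let $d\in\Sym$ be even. Then $[d,d']=d$ if $d'$ is odd, and $[d,d']=1$ if $d'$ is even. The word $w_0$ is a square, so its value in $\Sym$ is even. Consequently $w_n$ has the value of $w_0$ if all tests are odd, and is trivial otherwise.

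\smallskip
(1) Let $\sigma$ be standard. All the words $\langle\ell\rangle$ take values in the group $\sigma(e)S_\Theta\sigma(e)$, which we identify with $\Sym$ by (S2). Let $x$ be an edge of type $k$. By~\eqref{e:split}, there are $f_p,f'_q\in\Sym$ such that $\langle p,x,q\rangle$ has the value $f_p\,\lambda(pa_kq)\,f'_q$. Since $\lambda(pa_kq)=1$ when $p=o$ or $q=o$, the value of $C_x(p,q)$ is
\[
f_of'_o\,(f_pf'_o)^{-1}\,f_p\lambda(pa_kq)f'_q\,(f_of'_q)^{-1}=f_o\,\lambda(pa_kq)\,f_o^{-1}.
\]
So all tests are odd and $w_0$ is a $3$-cycle. The sixth powers in $w_\Xi$ are trivial, and the statement follows.

\smallskip
(2) We have $\sigma(w_\Xi)\ne0$, so every factor of $w_\Xi$ has a non-zero value. In particular $\sigma(e)=(i,\bar e,i)$, where $\bar e$ is an idempotent of $J$. Every word $\langle\ell\rangle$ occurring in $w_\Xi$ takes its value in the group of triples $(i,\bar es\bar e,i)$, which is isomorphic to $\Sym$. The value of $w_\Xi$ in this group is non-trivial. Hence all tests are odd.

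Fix an edge $x\colon v\to v'$ of type $k$, and let $s$ be the middle component of $\sigma(x)$. Take $I$ as in Lemma~\ref{l:matrix}. For $p,q\in I$, let $\alpha p$ be the last letter of the middle component of $\sigma(ey_v^p)$. Let $\beta q$ be the first letter of that of $\sigma(z_{v'}^qe)$. Write $N(p,q)$ for the parity of $\lambda_s(\alpha p,\beta q)$. By~\eqref{e:split}, the parity of $C_x(p,q)$ is
\[
N(o,o)+N(p,o)+N(p,q)+N(o,q).
\]
The tests of $x$ say that this sum equals $N_k(p,q)$ when $p,q\ne o$. When $p=o$ or $q=o$, both quantities vanish.

In particular $N$ is not identically zero, so $s=a_j$ for some type $j$ of $\Gamma$. Moreover, $N_k(p,q)+N_j(\alpha p,\beta q)$ has the form $\mu_p+\nu_q$ on $I\times I$. Lemma~\ref{l:matrix} gives $j=k$.

Finally, let $\eta(v)$ be the last component of $\sigma(y_v^o)$. It is also the first component of $\sigma(z_v^o)$, because $y_v^oz_v^o$ is a factor of $w_\Xi$. Since $y_v^o\,x\,z_{v'}^o$ is a factor too, $\sigma(x)=(\eta(v),a_k,\eta(v'))$. By the definition of $S(\Gamma)$, there is an edge of type $k$ from $\eta(v)$ to $\eta(v')$.
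\end{proof}

\section{Addenda to Section~\ref{s:products}}\label{a:products}

\begin{proof}[Proof of Lemma~\ref{l:tiles}]
Number the tiles $0,\dots,n-1$. Introduce Boolean variables $X_i(x,y)$, meaning that tile $i$ is available at the cell $(x,y)$. Consider the following clauses at each cell:
\begin{itemize}
\item $X_0(x,y)\vee\dots\vee X_{n-1}(x,y)$;
\item $\neg X_i(x,y)\vee\neg X_{i'}(x+1,y)$, for each horizontally incompatible pair $(i,i')$;
\item $\neg X_i(x,y)\vee\neg X_{i'}(x,y+1)$, for each vertically incompatible pair $(i,i')$.
\end{itemize}
Call them $D_j(x,y)$, for $0\le j<l$. A doubly periodic satisfying assignment exists exactly when a doubly periodic tiling does, as one sees by choosing the least available tile at each cell.

Fix $m>2\max(n,l)$. We lay out variables and clauses on the grid as follows.
\begin{itemize}
\item The variable $X_i(x,y)$ occupies the segment of column $mx+2i+(y\bmod2)$ formed by the rows in $[m(y-1),m(y+1))$.
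\item The clause $D_j(x,y)$ occupies the segment of row $my+2j+(x\bmod2)$ formed by the columns in $[mx,m(x+2))$.
\end{itemize}
Variable segments are pairwise disjoint, and so are clause segments. The segment of a clause crosses the segment of each of its variables exactly once, and does so before its own last vertex. It is followed immediately by another clause segment in the same row.

Vertical edges inside a variable segment have type \textsf{keep}, and all other vertical edges have type \textsf{free}. Where a clause crosses one of its variables, the horizontal edge leaving that vertex has type \textsf{pos} or \textsf{neg}, according to the sign of the literal. The horizontal edge leaving the last vertex of a clause segment has type \textsf{end}. All other horizontal edges have type \textsf{skip}. This typing has period $N=2m$ in both directions.

Under a homomorphism to $\Gamma_0$, the bit $u$ is constant on each variable segment, and thus defines an assignment. Along a clause segment, the bit $s$ starts at $0$, accumulates the disjunction of the literals, and must finish at $1$. So the assignment satisfies all clauses.

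Conversely, a satisfying assignment determines $u$ on the variable segments and $s$ on the clause segments in this way. Setting all the remaining bits to $0$ gives a homomorphism. Both constructions preserve double periodicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unary}]
If $M_k$ halts, choose a generator $S(C_{k,n})$ of $\V_0$ and put $\chi(i)=i\bmod n$. The morphism $(a,i)\mapsto(i,a,i+1)$ sends $u\otimes\chi$ to a triple with middle component $\varphi(u)$. Hence $L_k\in\V_0[\mathcal N_1]$.

Conversely, let $L_k=\{u\mid u\otimes\chi\in K\}$, where $K$ belongs to $\V_0$. The set
\[
R=\{v\in C^+\mid \text{for all $u$ with } |u|=|v|,\ \ u\otimes v\in K\Leftrightarrow u\in L_k\}
\]
is regular and contains every non-empty prefix of $\chi$. A deterministic automaton for $R$ repeats a state while reading $\chi$. We may therefore replace $\chi$ by an ultimately periodic colouring $v\,v'v'v'\cdots$.

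Since $g(ou)=g(u)$ for every word $u$, we have
\[
u\in L_k\quad\Longleftrightarrow\quad (o^{|v|}\otimes v)\,(u\otimes v'v'v'\cdots)\in K .
\]
Let $U\in\V_0$ be the syntactic semigroup of $K$. The image of $u\otimes v'v'v'\cdots$ in $U$ is computed by a morphism to $U\circ\Z/|v'|$, which thus recognises $L_k$. So $L_k$ belongs to $\V_0*\Ab$, and $M_k$ halts by Theorem~\ref{t:groups}.
\end{proof}

\section{Addenda to Section~\ref{s:deduction}}\label{a:deduction}

\begin{proof}[Proof of Theorem~\ref{t:deduction}]
\emph{Validity.} Let $S$ be a finite semigroup satisfying $E$. Fix values in $S$ for all variables, and let $n=|S|+1$.

Take $u\in\{x_0,x_1\}^n$. Two non-empty prefixes of $u$ have the same value, so in $S$ the product $ru$ has the form $r's^\omega s'$. The variables $r,s,s'$ occur in $F(p)$ only inside $p$, so they may be substituted freely in~\eqref{e:tail}. By induction on $v$ we obtain
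\begin{equation}\label{e:indep}
F(ruv)=F(ru)\qquad\text{for all }v\in\{x_0,x_1\}^* .
\end{equation}

Two consecutive binary words of length $n$ have the form $u=u_0x_0x_1^m$ and $u'=u_0x_1x_0^m$. In $S$, an $\omega$-power is an ordinary power whose exponent can be taken as large as we wish. Thus~\eqref{e:indep} and~\eqref{e:carry} give
\[
F(ru)=F(ru_0x_0x_1^\omega)=F(ru_0x_1x_0^\omega)=F(ru').
\]
It follows that $F(rx_0^n)=F(rx_1^n)$. Using~\eqref{e:indep} again, $F(rx_0^\omega)=F(rx_1^\omega)$.

\medskip
\emph{A fully invariant congruence.} Write $a=a_8$, and let $A_0=\Sigma_{\{8\}}\cup\{a'\}$ and $A=A_0\cup\{\#\}$. Extend $\varphi$ to a continuous morphism $\widehat{A_0^*}\to S_{\{8\}}^1$ by setting $\varphi(a')=a$.

Give the letter $a'$ the digit $1$, and every other letter of $A_0$ the digit $0$. Let $\val\colon\widehat{A_0^*}\to[0,1]$ be the continuous map which reads the digits as a binary expansion. If $u$ is an infinite pseudoword, then $\val(uv)=\val(u)$.

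Define $f\colon\widehat{A^+}\to[0,1]$ by
\[
f(u_0\#u_1\#u_2\#u_3)=\val(u_1)\qquad\text{if all }u_i\in\widehat{A_0^*}\text{ and }\varphi(u_1)\neq\varphi(u_2),
\]
and $f=0$ in all other cases. In particular, $f$ vanishes unless there are exactly three letters $\#$. The map $f$ is continuous. Indeed, its value is determined up to $2^{-m}$ by finitely many regular conditions: the number of letters $\#$ up to four, the values $\varphi(u_1)$ and $\varphi(u_2)$, and the first $m$ letters of $u_1$.

Let $X$ be the set of all our variables. For $u,v\in\widehat{X^+}$, put $u\mathrel\theta v$ if
\[
f(\alpha\,\sigma(u)\,\beta)=f(\alpha\,\sigma(v)\,\beta)
\]
for all $\alpha,\beta\in\widehat{A^*}$ and all continuous morphisms $\sigma\colon\widehat{X^+}\to\widehat{A^+}$. Then $\theta$ is a closed fully invariant congruence. It remains to show that $\theta$ contains $E$ but not the identity in the statement.

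\medskip
\emph{The congruence contains $E$.} Let $F(p)=F(p')$ be one of the three identities, and fix $\sigma,\alpha,\beta$. The two sides contain the same variables. The variable $t$ occurs three times, and each of the others occurs at least four times. So both values of $f$ are zero unless $\sigma(t)$ contains at most one $\#$ and the images of the other variables occurring in the identity contain none. Assume that this is the case.

The elements $\varphi\sigma(\tilde p)$ and $\varphi\sigma(\tilde p')$ are idempotents of $J$. They have the same prefix and suffix, namely those of $\varphi\sigma(x_0x_1)$. Hence they are equal.

Suppose first that $\sigma(t)$ contains no $\#$. Then $\sigma F(p)$ and $\sigma F(p')$ have the same image under $\varphi$, and they share the infinite prefix $\sigma(x_0x_1)^\omega$. Replacing one by the other changes no image under $\varphi$ or $\val$ of a segment between letters $\#$. So it does not change $f$.

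Suppose now that $\sigma(t)=\alpha'\#\beta'$. We may assume that $\alpha$ and $\beta$ contain no $\#$, since otherwise both values are zero. For $F(p)$, the two middle segments are
\[
u_1=\beta'\,\sigma(\tilde p\,w)\,\alpha',\qquad u_2=\beta'\,\sigma(\tilde p\,w^2)\,\alpha' .
\]
Their images under $\varphi$ do not change when $p$ is replaced by $p'$. If these images are equal, both values of $f$ are zero.

Otherwise $\varphi\sigma(w)\ne\varphi\sigma(w)^2$. Apply Proposition~\ref{p:identity}(2) to the graph $\Gamma$ with one vertex and one loop of type $8$, for which $S(\Gamma)$ is $S_{\{8\}}$ with a zero adjoined. We get $\varphi\sigma(x_0)=\varphi\sigma(x_1)=a$. By (S1), each of $\sigma(x_0)$ and $\sigma(x_1)$ is one of the letters $a,a'$.

Since $\sigma(p)$ and $\sigma(p')$ are infinite, the two values of $f$ are
\[
\val\big(\beta'\sigma(x_0x_1p)\big)\qquad\text{and}\qquad\val\big(\beta'\sigma(x_0x_1p')\big).
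\]
For~\eqref{e:tail} they agree, because $p$ and $p'$ share the infinite prefix $rs^\omega$. For~\eqref{e:carry} they agree, because either $\sigma(x_0)=\sigma(x_1)$, or the two expansions end in $0111\ldots$ and $1000\ldots$ after a common prefix.

\medskip
\emph{The congruence separates the two sides.} Take $\sigma(x_0)=a$, $\sigma(x_1)=a'$, $\sigma(r)=o$ and $\sigma(t)=\#$. Send $y_v^p$ and $z_v^p$ to $p$, and every remaining variable to $o$. Then $\varphi\sigma$ is standard on $\Xi^+$. By Proposition~\ref{p:identity}(1) and (S3), the two middle segments have different images under $\varphi$. Therefore
\[
f\big(\sigma F(rx_0^\omega)\big)=0.01000\ldots=\tfrac14,\qquad f\big(\sigma F(rx_1^\omega)\big)=0.010111\ldots=\tfrac38 .
\]
Thus $F(rx_0^\omega)=F(rx_1^\omega)$ is not in $\theta$, and is not derivable.

Every finite continuous quotient of $\widehat{X^+}/\theta$ satisfies $E$, since $\theta$ is fully invariant. All such quotients identify $F(rx_0^\omega)$ with $F(rx_1^\omega)$, although $\theta$ does not. Hence $\widehat{X^+}/\theta$ is not profinite.
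\end{proof}

\end{document}
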